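\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HB}{\mathrm{H}^0_{Bar}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Bar cocycles are Taylor series]{Letter-braiding: bar cocycles are Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gadish proved that, over any PID, the degree-zero bar cohomology of a connected space is dual to the group ring of its fundamental group, filtered by powers of the augmentation ideal. We give a short proof of this theorem, including completeness for finitely generated groups and universality for arbitrary groups. On a reduced Kan complex, the bar cocycle equation says exactly that a tensor lists the Taylor coefficients of a function on the group. Everything else follows from this by linear algebra.
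\end{abstract}
\maketitle

\section{Introduction}
Which functions on a fundamental group can be built out of cochains? Over the reals, the answer is given by Chen's iterated integrals \cite{Chen}. Over an arbitrary principal ideal domain, it is given by Gadish's \emph{letter-braiding invariants} \cite{Gad}, which extend the coefficients of the Magnus expansion \cite{Magnus} from free groups to all groups.

The proof in \cite{Gad} starts from free groups, where the invariants are computed by a weight-reduction algorithm. It then imposes relations, controlling their effect with two nested spectral sequences of a tri-complex. The Serre and weight spectral sequences are used to compare different spaces with the same group. Here we replace all of this by one induction on the length of a tensor. The point is to work in a model where every loop is an edge and every product of two loops is a triangle.

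\subsection{Main results}
Fix a PID $A$ and a connected pointed simplicial set $X$ with fundamental group $\Gamma$. Write $I\subset A[\Gamma]$ for the augmentation ideal, and identify functions $\Gamma\to A$ with linear functionals on $A[\Gamma]$. Let $\HB(X)$ be the degree-zero cohomology of the bar construction on the normalized cochains $C^*(X;A)$. It has a counit $\eta$ and is filtered by tensor weight; see \S\ref{sec:bar}.

A based loop $w$ pulls a class $T\in\HB(X)$ back to a polynomial $w^*T\in\HB(S^1)=A[t]$. Its linear coefficient is the \emph{letter-braiding number} $\ell_T(w)$. As in \cite[\S5]{Gad}, the \emph{letter-braiding pairing} $\HB(X)\otimes A[\Gamma]\to A$ is the linear extension of
\[
\langle T,w\rangle=\eta(T)+\ell_T(w).
\]
The next three statements are Theorems 1.2, 1.3 and 1.5 of \cite{Gad}.

\begin{theorem}[Fundamental theorem]\label{thm:fund}
The module $\HB(X)$ is a filtered coalgebra. Together with its pairing it depends only on $\Gamma$, and does so functorially; denote it by $\HB(\Gamma)$. Moreover:
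\begin{enumerate}
\item $\langle h^*T,x\rangle=\langle T,h_*x\rangle$ for every group homomorphism $h$.
\item $\langle\Delta T,x\otimes y\rangle=\langle T,xy\rangle$, where $\Delta$ is deconcatenation.
\item $(I^n)^\perp=\HB(\Gamma)_{<n}$. In particular, if $T$ has weight $<n$, then $\ell_T$ vanishes on the $n$-th term of the lower central series.
\item For a free group, the pairing computes the coefficients of the Magnus expansion.
\end{enumerate}
\end{theorem}

\begin{theorem}[Completeness]\label{thm:complete}
The pairing defines an injection
\[
\HB(\Gamma)\longrightarrow\varinjlim_n\Hom_A(A[\Gamma]/I^n,A).
\]
If $\Gamma$ is finitely generated, this is an isomorphism of filtered coalgebras, where the coproduct on the right is dual to multiplication.
\end{theorem}

Let $Z$ be a coalgebra with counit $\eta$ and coaugmentation $\one$, and put $\ol\Delta z=\Delta z-z\otimes\one-\one\otimes z$. Call $Z$ \emph{conilpotent} if each $z\in\ker\eta$ is killed by some iterate $\ol\Delta{}^k\colon Z\to Z^{\otimes k+1}$. Call a pairing $Z\otimes A[\Gamma]\to A$ \emph{multiplicative} if it satisfies (2) above and $\langle\one,w\rangle=1$ for all $w\in\Gamma$.

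\begin{theorem}[Universality]\label{thm:universal}
For any group $\Gamma$, the coalgebra $\HB(\Gamma)$ is conilpotent and its pairing is multiplicative. Every multiplicative pairing of a conilpotent coalgebra $Z$ with $A[\Gamma]$ is pulled back from it along a unique map of coaugmented coalgebras $Z\to\HB(\Gamma)$. Its image in $\Hom_A(A[\Gamma],A)$ is the largest submodule that contains the constant function $1$ and on which the dual of multiplication factors through a conilpotent coproduct.
\end{theorem}

We deduce all three from an explicit description of that image. For a functional $f$ on $A[\Gamma]$, let
\[
V_f=\{\,y\mapsto f(xy)\;:\;x\in A[\Gamma]\,\}
\]
be its module of translates. Say that $f$ has \emph{finite rank} if $V_f$ is finitely generated over $A$. Since $A$ is Noetherian, this holds whenever $f(ab)$ is a finite sum $\sum_j g_j(a)h_j(b)$ for $a,b\in\Gamma$, because then $V_f$ lies in the span of the $h_j$.

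\begin{theorem}[The invariants as functions]\label{thm:key}
The map $T\mapsto\langle T,\bullet\rangle$ is injective on $\HB(X)$. For every $n\geq0$, it carries $\HB(X)_{<n}$ onto the set of finite-rank functionals that vanish on $I^n$.
\end{theorem}

\subsection{First examples}
For $X=B\Gamma$, the inverse map sends $f$ to its \emph{Taylor series}: the tensor whose weight $k$ part is the function
\[
(w_1,\dots,w_k)\longmapsto f\big((w_1-1)\cdots(w_k-1)\big).
\]

\begin{example}
Let $\Gamma$ be the group of upper unitriangular $3\times3$ matrices over $A$, and let $m_{ij}\colon\Gamma\to A$ be the matrix entries. For $f=m_{13}$ we have $f\big((a-1)(b-1)\big)=m_{12}(a)m_{23}(b)$ and $f(I^3)=0$. So the Taylor series of $f$ is $m_{13}+(m_{12}|m_{23})$. Over $\mathbb F_2$, this is the Heisenberg invariant of \cite{Gad}.
\end{example}

\begin{example}
The finite-rank condition is not automatic. On the free group with infinite basis $S$, let $f$ be the sum over $s\in S$ of the Magnus coefficients of $X_sX_s$. Then $f(I^3)=0$. But $V_f$ contains the exponent sum of every generator, so $f$ does not come from a bar cocycle.
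\end{example}

\subsection{Related work}
The pairing and Theorems \ref{thm:fund}--\ref{thm:universal} are due to Gadish, and we know of no other proof in this generality. Our contribution is the shorter argument, whose ingredients have the following precedents.

Over a field, Positselski \cite{Pos} identifies the degree-zero bar cohomology of the cobar complex of an augmented algebra with its coalgebra of pronilpotent completion. For a group algebra, this is the case of Theorem \ref{thm:key} in which $A$ is a field and $X=B\Gamma$. P\'al--Quick \cite{PQ} use the corresponding identification for continuous $\mathbb F_p$-cochains of pro-$p$ groups.

The triangle relation \eqref{eq:triangle} below is the one by which Adams' cobar construction \cite{Adams} recovers the group ring; see Rivera--Zeinalian \cite{RZ}. Their statement cannot simply be dualized, since a tensor product of duals is usually smaller than the dual of the tensor product. The finite-rank condition accounts for this difference.

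Finite-rank functionals are the classical representative functions \cite{Sweedler}. Producing a bar cocycle from a unipotent representation, here $V_f$, follows an idea in Hain's proof of Chen's theorem \cite{Hain}, and in Dwyer's treatment of Massey products \cite{Dwyer}.

No result of these papers, or of \cite{Gad}, is used in our proofs.

\section{Preliminaries}

\subsection{Bar construction}\label{sec:bar}
Let $\ol C{}^*(X)$ be the normalized cochains that vanish at the basepoint. The bar construction
\[
Bar(X)=\bigoplus_{k\geq0}\big(\ol C{}^*(X)[1]\big)^{\otimes k}
\]
is a differential graded coalgebra under deconcatenation. The $k$-th summand has \emph{weight} $k$, and $\HB(X)_{<n}$ is the image in $\HB(X)$ of the cohomology of the subcomplex $Bar(X)_{<n}$. On tensors of $1$-cochains, the differential is
\begin{equation}\label{eq:d}
d(\alpha_1|\cdots|\alpha_k)=-\sum_i(\alpha_1|\cdots|d\alpha_i|\cdots|\alpha_k)-\sum_i(\alpha_1|\cdots|\alpha_i\smile\alpha_{i+1}|\cdots|\alpha_k).
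\end{equation}
Here, for a triangle $\sigma$,
\[
d\alpha(\sigma)=\alpha(\partial_2\sigma)+\alpha(\partial_0\sigma)-\alpha(\partial_1\sigma),\qquad(\alpha\smile\beta)(\sigma)=\alpha(\partial_2\sigma)\,\beta(\partial_0\sigma).
\]

The following standard fact is needed even to define $w^*$.

\begin{lemma}\label{lem:qi}
A pointed weak equivalence induces quasi-isomorphisms on $Bar_{<n}$, on $Bar$, and on $Bar\otimes Bar$.
\end{lemma}
\begin{proof}
On chains relative to the basepoint, it induces a quasi-isomorphism of bounded-below free complexes, hence a homotopy equivalence. It therefore induces homotopy equivalences on $\ol C{}^*$ and its tensor powers. The graded pieces of the weight filtrations are sums of shifts of these powers. Now apply the five lemma and pass to the direct limit.
\end{proof}

Thus $\HB(X)=\HB(\Sing|X|)$. For a loop $w\colon|S^1|\to|X|$, the map $w^*$ is the pullback along the adjoint $S^1\to\Sing|X|$. The variable $t$ is the cochain with value $1$ on the nondegenerate edge of $S^1$.

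\subsection{Reduced Kan complexes}\label{sec:kan}
Let $Y\subset\Sing|X|$ consist of the singular simplices whose vertices all lie at the basepoint. This is a Kan complex with one vertex, and its inclusion is a weak equivalence \cite[\S8]{May}. By Lemma \ref{lem:qi}, \emph{we may work with $Y$ in place of $X$}.

Each edge $e$ of $Y$ has a class $[e]\in\Gamma$, and the degenerate edge has class $1$. We use only the usual description of the fundamental group of a Kan complex:
\begin{itemize}
\item[(K1)] Every element of $\Gamma$ is the class of an edge. If $[e]=[e']$, there is a triangle $\sigma$ with $\partial_2\sigma=e$, $\partial_1\sigma=e'$ and $\partial_0\sigma$ degenerate.
\item[(K2)] Any two edges are $\partial_2\sigma$ and $\partial_0\sigma$ for some triangle $\sigma$. Every triangle satisfies $[\partial_1\sigma]=[\partial_2\sigma][\partial_0\sigma]$.
\end{itemize}
Since $Y$ has one vertex, $Bar(Y)$ vanishes in negative degrees. Hence
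\[
H:=\HB(Y)=\ker\big(d\colon Bar^0(Y)\to Bar^1(Y)\big),\qquad Bar^0(Y)=\bigoplus_k C^1(Y)^{\otimes k}.
\]
(If $X$ is already a one-vertex Kan complex, such as $B\Gamma$, everything below applies equally with $Y=X$.)

\subsection{Tensors as functions}
\begin{lemma}\label{lem:tensor}
Let $M\subset A^S$ and $N\subset A^{S'}$ be submodules.
\begin{itemize}
\item[(a)] Every element of $M\otimes N$ can be written as $\sum_i a_i\otimes b_i$, with the $a_i$ linearly independent and the $b_i$ linearly independent.
\item[(b)] The natural map $M\otimes N\to A^{S\times S'}$ is injective. By induction, the same holds for any finite number of factors.
\end{itemize}
\end{lemma}
\begin{proof}
Choose an expression with the fewest terms. If the $a_i$ were dependent, their span would be free of smaller rank, and rewriting them in a basis would shorten the expression. The same applies to the $b_i$, which proves (a). If $\sum_i a_i(s)b_i=0$ for every $s$, then every $a_i$ is zero. This proves (b).
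\end{proof}

We may therefore regard $T\in Bar^0(Y)$ as a function on finite sequences $u=(e_1,\dots,e_k)$ of edges. It vanishes on sequences containing the degenerate edge, and $T(\varnothing)=\eta(T)$. Likewise, an element of $Bar^1(Y)$ is a function of triples $(u,\sigma,v)$, where $u,v$ are sequences of edges and $\sigma$ is a triangle.

\section{Bar cocycles are Taylor series}
In the notation just introduced, \eqref{eq:d} reads
\begin{equation}\label{eq:cocycle}
-(dT)(u,\sigma,v)=T(u,\partial_2\sigma,v)+T(u,\partial_0\sigma,v)-T(u,\partial_1\sigma,v)+T(u,\partial_2\sigma,\partial_0\sigma,v).
\end{equation}
The group ring satisfies a relation of the same shape. Put
\[
x_e=[e]-1,\qquad x_{(e_1,\dots,e_k)}=x_{e_1}\cdots x_{e_k},\qquad x_\varnothing=1.
\]
The $x_u$ with $u$ of length $\geq n$ span $I^n$, for every $n\geq0$. By (K2),
\begin{equation}\label{eq:triangle}
0=x_{\partial_2\sigma}+x_{\partial_0\sigma}-x_{\partial_1\sigma}+x_{\partial_2\sigma}\,x_{\partial_0\sigma}.
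\end{equation}

The pairing is also easy to read off. A based loop is an edge $e$ of $Y$. Pulling back along it sends a $1$-cochain $\alpha$ to $\alpha(e)t$, so it sends $T\in H$ to $\sum_kT(e,\dots,e)\,t^k$. Hence
\begin{equation}\label{eq:pairing}
\langle T,[e]\rangle=T(\varnothing)+T(e).
\end{equation}

\begin{prop}[Taylor formula]\label{prop:taylor}
A tensor $T\in Bar^0(Y)$ is a cocycle if and only if there is a functional $f$ on $A[\Gamma]$ such that
\begin{equation}\label{eq:taylor}
T(u)=f(x_u)\quad\text{for every sequence of edges }u.
\end{equation}
In that case $f=\langle T,\bullet\rangle$.
\end{prop}
\begin{proof}
Suppose \eqref{eq:taylor} holds. Multiply \eqref{eq:triangle} by $x_u$ on the left and by $x_v$ on the right, and apply $f$. By \eqref{eq:cocycle}, this gives $dT=0$. Also $f([e])=f(1)+f(x_e)=T(\varnothing)+T(e)$, which is \eqref{eq:pairing}.

Conversely, suppose $dT=0$. Taking $u,v$ empty and $\partial_0\sigma$ degenerate in \eqref{eq:cocycle} gives $T(\partial_2\sigma)=T(\partial_1\sigma)$. By (K1), the formula $f([e])=T(\varnothing)+T(e)$ therefore defines a function on $\Gamma$. It satisfies \eqref{eq:taylor} for sequences of length $0$ and $1$. For a longer sequence $(e,e',v)$, choose $\sigma$ with $\partial_2\sigma=e$ and $\partial_0\sigma=e'$. Then \eqref{eq:cocycle}, induction on length, and \eqref{eq:triangle} give in turn
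\begin{align*}
T(e,e',v)&=T(\partial_1\sigma,v)-T(e,v)-T(e',v)\\
&=f\big((x_{\partial_1\sigma}-x_e-x_{e'})\,x_v\big)=f(x_ex_{e'}x_v).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Let $T\in H$ and $f=\langle T,\bullet\rangle$. By \eqref{eq:taylor}, $f$ determines $T$, and
\begin{equation}\label{eq:weight}
T\text{ has weight}<n\iff f(I^n)=0.
\end{equation}
Choose an edge $e_a$ representing each $a\in\Gamma$. Then
\[
f(ab)=f(a)+f(b)-f(1)+T(e_a,e_b).
\]
The weight $2$ part of $T$ is a finite sum of pure tensors, so $f$ has finite rank.

Now let $f$ be any finite-rank functional with $f(I^n)=0$, and \emph{define} a function $T$ on sequences by \eqref{eq:taylor}. It vanishes on sequences of length $\geq n$. By Proposition \ref{prop:taylor}, it remains only to see that $T$ is a tensor in each length $k$.

We show by induction on $k$ that, for every $g\in V_f$, the function $u\mapsto g(x_u)$ on sequences of length $k$ lies in $C^1(Y)^{\otimes k}$. This suffices because $f\in V_f$. The case $k=0$ is trivial. Let $g_1,\dots,g_r$ generate $V_f$. For each edge $e$, the translate $y\mapsto g(x_ey)$ lies in $V_f$, so it equals $\sum_jc_j(e)g_j$ for some scalars $c_j(e)$. For the degenerate edge we have $x_e=0$, and we take $c_j(e)=0$. Then $c_j\in C^1(Y)$ and
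\[
g(x_ex_v)=\sum_{j=1}^r c_j(e)\,g_j(x_v).
\]
Applying the inductive hypothesis to the $g_j$ finishes the proof.
\end{proof}

\section{Duality with the group ring}
\begin{proof}[Proof of Theorem \ref{thm:fund}]
\emph{The coproduct.} We first check that the K\"unneth map identifies $H\otimes H$ with the cocycles in $Bar^0(Y)\otimes Bar^0(Y)$. It is injective by Lemma \ref{lem:tensor}(b). Write a cocycle as $\sum a_i\otimes b_i$, as in Lemma \ref{lem:tensor}(a). Then $\sum da_i\otimes b_i=0$. Evaluating the first factor at any $(u,\sigma,v)$ and using the independence of the $b_i$ gives $da_i=0$. Symmetrically, $db_i=0$.

Deconcatenation is a chain map, so it restricts to $\Delta\colon H\to H\otimes H$. The same argument in $Bar(Y)_{<n}$ shows that $H_{<n}$ is a subcoalgebra. Since $H^{\otimes k}$ embeds in $Bar^0(Y)^{\otimes k}$, the coalgebra axioms and conilpotence are inherited from $Bar^0(Y)$. By Lemma \ref{lem:qi}, this structure agrees with the one that deconcatenation and the K\"unneth map induce on $\HB(X)$.

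\emph{Part (2).} Write $\Delta T=\sum a_i\otimes b_i$ with $a_i,b_i\in H$. By \eqref{eq:taylor},
\[
\langle\Delta T,x_u\otimes x_v\rangle=\sum_i a_i(u)\,b_i(v)=T(u,v)=\langle T,x_ux_v\rangle.
\]
The elements $x_u$ span $A[\Gamma]$, so (2) follows.

\emph{Part (3).} The equality is \eqref{eq:weight}. If $w$ lies in the $n$-th term of the lower central series, then $w-1\in I^n$, so $\ell_T(w)=\langle T,w-1\rangle=0$ for $T\in H_{<n}$.

It follows that $H/H_{<n}$ embeds in the functions on $I^n$, and in particular is torsion-free. If $T\in H_{<p+q}$, then by (2) the coproduct $\Delta T$ vanishes as a function on $I^p\times I^q$. By Lemma \ref{lem:tensor}(b), it is therefore zero in $H/H_{<p}\otimes H/H_{<q}$. So $H$ is a filtered coalgebra in the sense of \cite[\S2]{Gad}.

\emph{Independence of $X$, and part (1).} Theorem \ref{thm:key} identifies $H$, with its filtration, with a module of functions defined in terms of $\Gamma$ alone. By Lemma \ref{lem:tensor}(b), $H\otimes H$ embeds in the functions on $\Gamma\times\Gamma$, so (2) determines the coproduct as well.

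A pointed map $\varphi$ of spaces induces a simplicial map of the corresponding complexes $Y$, and hence a map $\varphi^*$ of filtered coalgebras. We have $(\varphi^*T)(\varnothing)=T(\varnothing)$ and $(\varphi^*T)(e)=T(\varphi e)$, so \eqref{eq:pairing} gives $\langle\varphi^*T,w\rangle=\langle T,\varphi_*w\rangle$. Taking $\varphi=Bh$ proves functoriality and (1).

\emph{Part (4).} Let $\Gamma$ be free on $S$, and let $X$ be the wedge of circles indexed by $S$. It has no nondegenerate triangles, so $\HB(X)=\bigoplus_k(A^S)^{\otimes k}$. The identification of $H$ with this module is restriction along $X\subset Y$. Thus \eqref{eq:taylor} gives
\[
T(s_1,\dots,s_k)=\langle T,(s_1-1)\cdots(s_k-1)\rangle\qquad(s_i\in S).
\]
Let $M(w)=\sum\mu_{s_1\dots s_k}(w)X_{s_1}\cdots X_{s_k}$ be the Magnus expansion of $w$, which is multiplicative and has $M(s)=1+X_s$. It involves only the finitely many letters of $w$. Substituting $s-1$ for $X_s$ defines a ring map from power series in those letters to $A[\Gamma]/I^n$. This map sends $M(s)$ to $s$, and so it sends $M(w)$ to $w$. Taking $n$ larger than the weight of $T$ and pairing with $T$ gives
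\[
\langle T,w\rangle=\sum_{k\geq0}\ \sum_{s_1,\dots,s_k}\mu_{s_1\dots s_k}(w)\,T(s_1,\dots,s_k).
\]
In particular, the tensor of the indicator functions of $s_1,\dots,s_k$ pairs with $w$ to give $\mu_{s_1\dots s_k}(w)$.
\end{proof}

\section{Completeness and universality}
\begin{proof}[Proof of Theorem \ref{thm:complete}]
By Theorem \ref{thm:key}, the map is defined and injective. Suppose $\Gamma$ has a finite generating set $S=S^{-1}$. Then $A[\Gamma]/I^n$ is spanned by the products of fewer than $n$ elements $s-1$ with $s\in S$, so its dual is a finitely generated module. If $f(I^n)=0$, this dual contains $V_f$, because $I^n$ is an ideal. Hence $f$ has finite rank, and Theorem \ref{thm:key} gives
\[
\HB(\Gamma)_{<n}\cong\Hom_A(A[\Gamma]/I^n,A).
\]
The coproducts correspond by Theorem \ref{thm:fund}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
We have seen that $H$ is conilpotent and satisfies (2), and $\langle\one,w\rangle=1$ by \eqref{eq:pairing}.

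Let $Z$ be conilpotent with a multiplicative pairing, and put $f_z=\langle z,\bullet\rangle$. Since $f_z(ab)=\langle\Delta z,a\otimes b\rangle$, each $f_z$ has finite rank. Since $f_\one$ vanishes on $I$, we have $f_z(xy)=\langle\ol\Delta z,x\otimes y\rangle$ for $x,y\in I$. Iterating,
\[
f_z(y_0\cdots y_k)=\langle\ol\Delta{}^kz,\;y_0\otimes\cdots\otimes y_k\rangle\qquad(y_i\in I).
\]
As $Z=A\one\oplus\ker\eta$, conilpotence shows that every $f_z$ vanishes on a power of $I$. By Theorem \ref{thm:key}, there is a unique $\theta(z)\in H$ with $\langle\theta(z),\bullet\rangle=f_z$.

The map $\theta$ is linear and preserves $\one$. It preserves coproducts by Lemma \ref{lem:tensor}(b), because $\Delta\theta(z)$ and $(\theta\otimes\theta)\Delta z$ both define the function $(a,b)\mapsto f_z(ab)$.

For the counit, consider $\psi(z)=\eta(z)-\eta(\theta(z))=\eta(z)-f_z(1)$. The functional $z\mapsto f_z(1)$ is idempotent under convolution, because $1\cdot1=1$ in $\Gamma$. Hence $\psi$ is idempotent too. As $\psi(\one)=0$, it follows that $\psi=\psi^{\otimes k+1}\circ\ol\Delta{}^k$ for all $k$. Conilpotence now gives $\psi=0$, which proves the universal property.

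Finally, the image of $H$ is a submodule of the kind described in the theorem. For any other such submodule $Z$, evaluation is a multiplicative pairing, so each $z=f_z$ lies in the image of $H$.
\end{proof}

\subsection{Consequences for relations}
The lifting criterion, which is the hardest step in \cite{Gad}, now comes out as a corollary.

\begin{cor}[Lifting criterion]
Let $p\colon\Gamma_0\to\Gamma$ be the quotient by the normal closure of a subset $R$. Then $p^*$ is injective, and its image consists of the $T\in\HB(\Gamma_0)$ whose functional factors through $A[\Gamma]$. This image is the largest subcoalgebra on which $\ell_\bullet(r)=0$ for all $r\in R$.
\end{cor}
\begin{proof}
The map $p$ carries each power of the augmentation ideal onto the corresponding power, and $V_{f\circ p}\cong V_f$. So the first assertion follows from Theorem \ref{thm:key}. The image is a subcoalgebra that kills every $r-1$. By Theorem \ref{thm:fund}(2), any such subcoalgebra kills all elements $x(r-1)y$, and these span the kernel of $A[\Gamma_0]\to A[\Gamma]$.
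\end{proof}

\begin{remark}[Noetherian coefficients]
The proof of Theorem \ref{thm:key} used only two properties of the commutative ring $A$: it is Noetherian, and the maps $A^{S_1}\otimes\cdots\otimes A^{S_k}\to A^{S_1\times\cdots\times S_k}$ are injective. The second follows from the first by induction. Indeed, over a Noetherian ring the map $M\otimes A^S\to M^S$ is injective for every module $M$ \cite[Theorem 1]{Goodearl}.

So Theorem \ref{thm:key} holds over every commutative Noetherian ring, and so does Theorem \ref{thm:complete} as a statement about filtered modules. This covers the rings $\mathbb Z/m$ used in \cite{FGKSW} to study Milnor invariants. We make no claim about coproducts over such rings.
\end{remark}

\begin{thebibliography}{FGKSW}

\bibitem[Ada]{Adams} J.~F. Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 409--412.

\bibitem[Che]{Chen} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

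\bibitem[Dwy]{Dwyer} W.~G. Dwyer, \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra \textbf{6} (1975), 177--190.

\bibitem[FGKSW]{FGKSW} G.~Friedman, N.~Gadish, R.~Koytcheff, D.~Sinha and B.~Walter, \emph{Bar cohomology of links: beyond Milnor invariants}, arXiv:2609.11009.

\bibitem[Gad]{Gad} N.~Gadish, \emph{Letter-braiding: bridging combinatorial group theory and topology}, arXiv:2308.13635.

\bibitem[Goo]{Goodearl} K.~R. Goodearl, \emph{Distributing tensor product over direct product}, Pacific J. Math. \textbf{43} (1972), 107--110.

\bibitem[Hai]{Hain} R.~Hain, \emph{The geometry of the mixed Hodge structure on the fundamental group}, Proc. Sympos. Pure Math. \textbf{46}, Part 2 (1987), 247--282.

\bibitem[Mag]{Magnus} W.~Magnus, \emph{Beziehungen zwischen Gruppen und Idealen in einem speziellen Ring}, Math. Ann. \textbf{111} (1935), 259--280.

\bibitem[May]{May} J.~P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.

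\bibitem[PQ]{PQ} A.~P\'al and G.~Quick, \emph{On the completed group algebra and formality for pro-$p$ groups}, arXiv:2612.15091.

\bibitem[Pos]{Pos} L.~Positselski, \emph{Koszulity of cohomology $=$ $K(\pi,1)$-ness $+$ quasi-formality}, arXiv:1507.04691.

\bibitem[RZ]{RZ} M.~Rivera and M.~Zeinalian, \emph{Singular chains and the fundamental group}, arXiv:1807.06410.

\bibitem[Swe]{Sweedler} M.~E. Sweedler, \emph{Hopf algebras}, W.~A. Benjamin, 1969.

\end{thebibliography}

\end{document}
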